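\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\Rm{Rm}
\DeclareMathOperator\Ree{Re}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\ho}{\hat\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The blow-up rate of the scalar curvature along the Calabi flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if the Calabi flow on a compact K\"ahler manifold becomes singular at a finite time $T$, then its scalar curvature blows up at least at the Type I rate. More precisely, $\limsup_{t\to T}(T-t)^{1/2}\sup|R|$ is bounded below by a positive constant depending only on the dimension. Nothing is assumed about the Ricci curvature, the volume form or the Sobolev constant of the evolving metric.
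\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\ho)$ be a compact connected K\"ahler manifold of complex dimension $n$. The Calabi flow \cite{calabi} starting at $\ho$ is the family of K\"ahler metrics $\omega=\ho+\sqrt{-1}\ddb\varphi$ determined by
\begin{equation}\label{flow}
\frac{\partial\varphi}{\partial t}=R-\underline R,\qquad \varphi(0)=0,
\end{equation}
where $R=\tr_\omega\Ric(\omega)$ and $\underline R$ is the average of $R$. Chen--He \cite{chen-he} proved that a solution exists for a short time and continues while the Ricci curvature is bounded. The solution is global when $n=1$, by Chru\'sciel \cite{chrusciel}, and when $n=2$, by Chen--Li--Wang--Zheng \cite{clwz}. In higher dimensions singularities do form. An asymptotically self-similar one was constructed on $\mathbb{CP}^{10}$ in \cite{openai}, and examples of Kitamura on $\mathbb{CP}^7$ are reported in \cite{clwz}.

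Chen--Cheng \cite{cc} showed that the scalar curvature is unbounded at a finite singular time $T$. Li--Zhang--Zheng \cite{lzz} proved the same for its $L^p$ norm when $p>n$, and Li--Zhang \cite{lz} gave a space-time criterion involving $R$ and $\Delta R$. These results leave open how fast $R$ must grow. The flow is invariant under $(\omega,t)\mapsto(c\omega,c^2t)$, so the natural rate is the Type I rate $(T-t)^{-1/2}$. The full curvature tensor grows at least this fast, by the smoothing estimates of Streets \cite{streets}. Li--Wang--Zheng \cite[Section 4.2]{lwz} obtained scale-invariant lower bounds for $|\nabla\bar\nabla R|$ and for products of powers of $\sup|R|$ and $\sup|\Rm|$. Such products give a rate for $R$ only if the growth of $\Rm$ is restricted in advance. For the Ricci flow, the Type I lower bound holds for the Ricci tensor by Wang \cite{wang}, and for the scalar curvature at Type I singularities by Enders--M\"uller--Topping \cite{emt}. For the Calabi flow we obtain it for the scalar curvature at every singularity.

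\begin{thm}\label{main}
For every $n$ there is a constant $\eps_n>0$ with the following property. If the maximal existence time $T$ of the Calabi flow on a compact K\"ahler manifold of dimension $n$ is finite, then
\[
\limsup_{t\to T}\ (T-t)^{1/2}\sup_X|R(\cdot,t)|\ \ge\ \eps_n .
\]
\end{thm}

In other words, the bound $|R|\le C$ in the extension theorem of Chen--Cheng can be relaxed to the scale-invariant bound $|R|\le\frac12\eps_n(T-t)^{-1/2}$. The exponent is the one seen in the example of \cite{openai}, where $R\sim a(T-t)^{-1/2}$ with $a>0$ at the point of concentration. It also follows that $\int_0^T\sup_{X\times[0,t]}R^2\,dt=\infty$ at every finite singular time.

The difficulty at the critical rate is that $F=\log(\omega^n/\ho^n)$ may drift logarithmically in $T-t$. An elliptic estimate depending on $e^{\sup|F|}$ then loses a power of $T-t$, and we have none to spare. We work instead with
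\[
\frac{e^{F/2}}{e^{F/2}+\kappa}\,|\nabla F|^2 ,
\]
which is small if the constant $\kappa$ is large. A mean value inequality bounds this quantity by the top eigenvalue of a Schr\"odinger operator, and that eigenvalue grows slowly along the flow. So the quantity stays small for a definite time, with constants depending only on $n$. Each time the parabolic scale shrinks we can lower $\kappa$, and eventually the weight disappears. The same argument then applies to the Christoffel symbols.

The weight $e^{F/2}$ is due to Chen--Cheng \cite{cc}, and we use their computation for a general weight $e^{A(F)}$ in the form given by Shen \cite[Section 4]{shen}. The use of a lowest or highest eigenvalue to follow a flow goes back to Perelman \cite{perelman}.

The remaining sections are arranged in the following way.
\begin{itemize}
\item Section 2 fixes notation and proves some integral inequalities for a single K\"ahler metric.
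\item Section 3 shows that, under a small Type I bound on $R$, the curvature of the initial metric contributes only subcritical errors.
\item Section 4 contains the a priori estimate for the Christoffel symbols and the proof of Theorem \ref{main}.
\end{itemize}

\section{Preliminaries}

Norms, covariant derivatives and integrals refer to $\omega$ and $\omega^n$ unless indicated otherwise, and hats mark objects associated with $\ho$. We write $\|\cdot\|$ for the supremum norm and $\|\cdot\|_2$ for the $L^2$ norm. The letter $C$ denotes constants depending only on $n$. The letter $C'$ denotes constants that may depend on the flow and on chosen exponents, but not on $t$. In a unitary frame, for real functions $u,\phi$,
\[
\Delta u=u_{i\bar i},\qquad \langle\nabla u,\nabla\phi\rangle=\Ree(u_i\phi_{\bar i}),\qquad |\nabla^2u|^2=|u_{ij}|^2+|u_{i\bar j}|^2 ,
\]
and the Bochner formula reads
\begin{equation}\label{bochner}
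\Delta|\nabla u|^2=|\nabla^2u|^2+2\langle\nabla u,\nabla\Delta u\rangle+R_{i\bar j}u_{\bar i}u_j .
\end{equation}

Put
\[
F=\log\frac{\omega^n}{\ho^n},\qquad f=\Delta F,\qquad v=\tr_{\ho}\omega,\qquad w=\tr_\omega\ho,\qquad \Psi^k_{ij}=\Gamma^k_{ij}-\hat\Gamma^k_{ij}.
\]
Then
\begin{equation}\label{basic}
R_{i\bar j}=\hat R_{i\bar j}-F_{i\bar j},\qquad f=-R+\tr_\omega\Ric(\ho),\qquad \nabla_{\bar l}\Psi^k_{ij}=\hat R_{i\bar lj}{}^k-R_{i\bar lj}{}^k .
\end{equation}
Fix $B\ge1$, depending on $\ho$, so large that $|\Ric(\ho)|+|\tr_\omega\Ric(\ho)|\le Bw$, that the Aubin--Yau inequality \cite{yau}
\begin{equation}\label{AY}
\Delta\log v\ge v^{-1}\hat\Delta F-Bw
\end{equation}
holds, and that the function
\[
\Lambda=B(v+w)^2
\]
bounds the $\omega$-norm of $\hat R_{i\bar lj}{}^k$. In particular $\Lambda\ge1$, $|f|\le|R|+\Lambda$ and $e^{|F|}\le\Lambda^{n/2}$.

The next lemma contains an inequality of Lions--Villani type \cite{lv} and an integral form of the Li--Yau estimate \cite{ly}.

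\begin{lemma}\label{static}
Let $\phi,\eta,\mu$ be smooth real functions with $\eta,\mu>0$. Then $\int|\ddb\phi|^2=\int(\Delta\phi)^2$, and
\begin{align}
\int\eta^2|\ddb\phi|^2&\le2\int\eta^2(\Delta\phi)^2+C\int|\nabla\eta|^2|\nabla\phi|^2,\label{s1}\\
\int\eta^2|\Ric|^2&\le C\int\eta^2(R^2+\Lambda^2)+C\int|\nabla\eta|^2|\nabla F|^2,\label{s2}\\
\int\big(|\nabla^2\eta|^2+\eta^{-2}|\nabla\eta|^4\big)&\le C\int\big((\Delta\eta)^2+\eta^2|\Ric|^2\big),\label{s3}\\
\int\mu|\nabla\log\mu|^4&\le C\int\big(\mu^{-1}(\Delta\mu)^2+\mu|\Ric|^2\big).\label{s4}
\end{align}
In \eqref{s3} and \eqref{s4} one may replace $|\Ric|^2$ by $R^2+\Lambda^2+|\nabla F|^4$.
\end{lemma}

\begin{proof}
Since $\nabla_{\bar j}\phi_{j\bar i}=(\Delta\phi)_{\bar i}$, we have
\[
\int\eta^2\big(|\ddb\phi|^2-(\Delta\phi)^2\big)=\int\phi_i\big((\eta^2)_{\bar i}\Delta\phi-(\eta^2)_{\bar j}\phi_{j\bar i}\big).
\]
This gives the first identity and \eqref{s1}. Taking $\phi=F$ and using \eqref{basic} gives \eqref{s2}.

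Integrating by parts,
\[
\int\eta^{-2}|\nabla\eta|^4=\int\eta^{-1}\big(|\nabla\eta|^2\Delta\eta+\langle\nabla\eta,\nabla|\nabla\eta|^2\rangle\big),
\]
so this integral is at most $C\int|\nabla^2\eta|^2$. By \eqref{bochner}, $\int|\nabla^2\eta|^2\le\int(2(\Delta\eta)^2+|\Ric||\nabla\eta|^2)$. Young's inequality now gives \eqref{s3}.

For \eqref{s4}, let $\ell=\log\mu$ and $q=\Delta\mu/\mu=\Delta\ell+|\nabla\ell|^2$. Integrating \eqref{bochner} for $\ell$ against $\mu$ yields
\[
\int\mu|\nabla^2\ell|^2=\int\mu\big(2q^2-q|\nabla\ell|^2-R_{i\bar j}\ell_{\bar i}\ell_j\big).
\]
As $|\nabla^2\ell|^2\ge(q-|\nabla\ell|^2)^2/n$, Young's inequality gives \eqref{s4}. For the last assertion insert \eqref{s2}, with $\eta=\sqrt\mu$ in the second case, and absorb the gradient term.
\end{proof}

We will average against resolvent kernels. Given a smooth positive function $\nu$ with $\int\nu=1$, and $r>0$, set
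\[
\mu_{m,r}=(1-r\Delta)^{-m}\nu=\frac1{(m-1)!}\int_0^\infty\sigma^{m-1}e^{-\sigma}e^{r\sigma\Delta}\nu\,d\sigma .
\]
These are again positive with integral one. For $m\ge3$ we have $r\Delta\mu_{m,r}=\mu_{m,r}-\mu_{m-1,r}$, and Cauchy--Schwarz in $\sigma$ gives $\mu_{m-1,r}^2\le2\mu_{m,r}\mu_{m-2,r}$. Hence
\begin{equation}\label{ker}
\int\mu^{-1}(\Delta\mu)^2\le r^{-2},\qquad \int|\Delta\mu|\le r^{-1}\qquad\text{for }\mu=\mu_{m,r},\ m\ge3 .
\end{equation}
Since $\partial_r\mu_{3,r}=3\Delta\mu_{4,r}$, every smooth $\phi$ satisfies
\begin{equation}\label{green}
\int\phi\,\nu=\int\phi\,\mu_{3,\tau}-3\int_0^\tau\Big(\int\mu_{4,r}\Delta\phi\Big)dr .
\end{equation}

Along \eqref{flow} we have $\partial_tg_{i\bar j}=\partial_i\partial_{\bar j}R$, and so
\begin{equation}\label{evol}
\begin{gathered}
\partial_tF=\Delta R,\qquad \partial_t\omega^n=(\Delta R)\,\omega^n,\\
\partial_tR=-\Delta^2R-\langle\Ric,\ddb R\rangle,\qquad \partial_t\Psi^k_{ij}=g^{k\bar l}\nabla_i\nabla_j\nabla_{\bar l}R .
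\end{gathered}
\end{equation}
Let $K(t)=\sup_{X\times[0,t]}|\Rm|$. We quote two facts about the flow. First, $K(t)\to\infty$ at a finite maximal time, by \cite{chen-he}. Second, by the smoothing estimates of Streets \cite{streets} (see also \cite{lwz}),
\begin{equation}\label{shi}
|\nabla^m\Rm|(\cdot,t)\le C\big(K(t)+t^{-1/2}\big)^{1+m/2}\qquad(1\le m\le4).
\end{equation}
Near a finite maximal time $T$ it follows that $\big|\partial_t|\Rm|^2\big|\le CK^4$. Thus $K'\le CK^3$ almost everywhere, and integrating up to $T$ gives
\begin{equation}\label{leray}
K(t)\ge c_n(T-t)^{-1/2}\qquad\text{for $t$ close to $T$},
\end{equation}
with $c_n>0$ depending only on $n$.

\section{Properties of the flow under a Type I bound on $R$}

From now on the flow is smooth on $[0,T)$ with $T<\infty$, and we write $s=s(t)=(T-t)^{1/2}$. The phrase ``for $t$ close to $T$'' means for all $t$ beyond a time that may depend on the flow. Our standing hypothesis, for some $0<\eps<1/2$, is
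\begin{equation}\tag{H}\label{H}
\|R(t)\|\le\eps/s\qquad\text{for $t$ close to $T$}.
\end{equation}
Since $|\underline R|\le\|R\|$, it implies $\|\varphi(t)-\varphi(t')\|\le4\eps s(t')$ for $t'<t$ close to $T$. In particular $\varphi$ is bounded.

\begin{lemma}\label{Lp}
Let $p\ge1$ and $\gamma>0$. If $\eps$ is small in terms of $n,p,\gamma$, then $\int\Lambda^p\,\ho^n\le C's^{-\gamma}$.
\end{lemma}

\begin{proof}
We begin with the volume form; weighted volumes of this kind are also used in \cite{clwz}. Let $q\in\mathbb R$, $A=|q|B$ and $E=e^{qF-A\varphi}$. As $\Delta\varphi=n-w$, we have $\Delta E\ge-(|q|\|R\|+An)E$. Since $\int\Delta E=0$, this gives $\int|\Delta E|\le2(|q|\|R\|+An)\int E$. By \eqref{evol},
\[
\frac d{dt}\int E=(q+1)\int R\,\Delta E-A\int(R-\underline R)E\le\big(2|q(q+1)|\|R\|^2+C'\|R\|\big)\int E .
\]
Integrating with \eqref{H}, we obtain
\begin{equation}\label{volume}
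\int e^{(q+1)F}\ho^n\le C's^{-4|q(q+1)|\eps^2}.
\end{equation}

To estimate $v$ we adapt the $W^{2,p}$ argument of \cite{cc}, using an earlier metric of the flow as a barrier. Let $p\ge2$ and $A=(p+2)B$. Take $t'<t$ close to $T$ with $s(t)\ge\eps^2s(t')$, and mark quantities at time $t'$ by a prime. Set
\[
\rho=\eps s',\qquad \psi=\varphi-\varphi',\qquad y=\tr_\omega\omega'=n-\Delta\psi .
\]
Then $|\psi|\le4\rho$ and $\rho\|R(t)\|\le1$, and we may assume $\rho A\le1$. Define
\[
\Xi=pF+A\varphi+\psi/\rho,\qquad U=\log v-F-\Xi .
\]
By \eqref{AY},
\[
\Delta U\ge v^{-1}\hat\Delta F-(p+1)\|R\|-An+(y-n)/\rho .
\]
Since $\hat\Delta\varphi\le v$ and $\hat\Delta\psi\le v$, we have $p\hat\Delta F\ge\hat\Delta\Xi-(A+1/\rho)v$. Also $v^{-1}e^{pU}\omega^n=e^{(p-1)U-\Xi}\ho^n$ and $|\nabla U|^2_{\ho}\le v|\nabla U|^2$. Integrating by parts with respect to $\ho$ therefore gives
\begin{align*}
\int v^{-1}e^{pU}\hat\Delta\Xi&=\int e^{(p-1)U-\Xi}\big(|\nabla\Xi|_{\ho}^2-(p-1)\langle\nabla U,\nabla\Xi\rangle_{\ho}\big)\ho^n\\
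&\ge-\frac{p^2}4\int e^{pU}|\nabla U|^2 .
\end{align*}
Inserting these inequalities in $\int e^{pU}(\Delta U+p|\nabla U|^2)=0$, we find
\[
\int y\,e^{pU}\le(2n+p+2)\int e^{pU}.
\]

Now let $W=v^pe^{-(p^2+p-1)F-pA\varphi}$, so that $e^{pU}\omega^n=e^{-p\psi/\rho}W\ho^n$. The mean of $y$ with respect to $W\ho^n$ is then at most $e^{8p}(2n+p+2)$. Pointwise we have $v/v'\le\tr_{\omega'}\omega\le y^{n-1}e^{F-F'}$ and $e^{F'-F}\le y^n$. Hence
\[
W'\ge e^{-4p}y^{-m}W,\qquad m=p(n-1)+n(p^2-1).
\]
By Jensen's inequality, $\int W\ho^n\le C_{n,p}\int W'\ho^n$, with $C_{n,p}$ depending only on $n$ and $p$. Iterating,
\[
\int W\ho^n\le C's^{-a},\qquad a=\frac{\log C_{n,p}}{2\log(1/\eps)} .
\]
Both $a$ and the exponent in \eqref{volume} tend to zero with $\eps$. Since $p$ and $q$ are arbitrary and $w\le v^{n-1}e^{-F}$, the lemma follows from H\"older's inequality.
\end{proof}

\begin{lemma}\label{res}
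There is $\eps_0=\eps_0(n)>0$ such that, if \eqref{H} holds with $\eps\le\eps_0$, then for $t$ close to $T$ and $0<r\le s^{1/2}$,
\begin{equation}\label{r1}
\int\Lambda^2\mu_{m,r}\le r^{-1/2},\qquad \int\Lambda^2u^2\le r^{-1/2}\int(u^2+r|\nabla u|^2)
\end{equation}
for all $m\ge1$, all $\nu$ and all smooth $u$. Moreover $e^{F/2}\ge\frac12s^{1/16}$.
\end{lemma}

\begin{proof}
Let $b=(2n+1)/(n+1)$, so that $b<2<b^*=2nb/(2n-b)$, and fix $q=q(n)\in(2,b^*)$. We combine the Sobolev embedding $W^{1,b}\subset L^{b^*}$ for $\ho$ with $|\nabla u|^2_{\ho}\le v|\nabla u|^2$ and H\"older's inequality. This gives
\[
\Big(\int|u|^q\Big)^{2/q}\le C_S\int(|\nabla u|^2+u^2),
\]
where $C_S$ is bounded by $C'$ times a power of some $\int\Lambda^{p_0}\ho^n$, with exponents depending only on $n$. By Lemma \ref{Lp} we may take $C_S=C'/s$.

The Sobolev inequality implies $\|e^{\sigma(\Delta-1)}\|_{L^1\to L^\infty}\le(CC_S/\sigma)^N$ with $N=q/(q-2)$; see \cite[Section 2.4]{davies}. Let $p=16nN$. We interpolate with the $L^\infty$ contraction property of $e^{\sigma\Delta}$ and integrate in $\sigma$ to get
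\[
(1-r\Delta)^{-1}\Lambda^2\le C(C_S/r)^{1/(16n)}\Big(\int\Lambda^{2p}\Big)^{1/p}.
\]
For $\eps_0$ small, Lemma \ref{Lp} bounds the last factor by $C's^{-1/(32n)}$. As $s\ge r^2$, the right-hand side is at most $C'r^{-1/(4n)}$. Thus, for $t$ close to $T$,
\begin{equation}\label{r2}
\phi:=(1-r\Delta)^{-1}\Lambda^2\le r^{-1/(2n)}\le r^{-1/2}.
\end{equation}
The first inequality in \eqref{r1} follows because the resolvent is symmetric. The second follows from
\[
\int\frac{\Lambda^2}{\phi}u^2=\int u^2+r\int\Big\langle\nabla\phi,\nabla\frac{u^2}{\phi}\Big\rangle\le\int(u^2+r|\nabla u|^2).
\]
Finally let $G=(1-s\Delta)^{-1}$, so that $F=G(F-sf)$. By Jensen's inequality and \eqref{r2},
\[
-F\le\tfrac n4\log G(\Lambda^2)+\eps+sG(\Lambda)\le\tfrac18\log(1/s)+1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{curv}
If \eqref{H} holds with $\eps\le\eps_0$, then for $t$ close to $T$,
\[
K(t)\le C\sup_{X\times[0,t]}|\Psi|^2+s(t)^{-1/2}.
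\]
\end{lemma}

\begin{proof}
Suppose that $K=K(t)>s(t)^{-1/2}$, and let the supremum be attained at $(x,t')$. If $t$ is close to $T$, then $K$ is large and $t'$ is close to $T$ as well. We work at time $t'$, where \eqref{shi} gives $|\nabla\Rm|\le CK^{3/2}$ and $\big|\Delta|\Rm|^2\big|\le CK^3$.

Let $r=c/K$ with $c=c(n)\le1$ small, and let $\mu=\mu_{3,r}$ with $\nu$ concentrated near $x$. By \eqref{green}, $\int|\Rm|^2\mu\ge K^2/2$. By \eqref{s4} and \eqref{ker}, $\int|\nabla\mu|\le CK^{1/2}$. Using the last identity in \eqref{basic}, one integration by parts, and \eqref{r1}, we obtain
\[
\tfrac12K^2\le CK\int\Lambda\mu+C\|\Psi\|\int\big(|\nabla\Rm|\mu+K|\nabla\mu|\big)\le CK^{5/4}+C\|\Psi\|K^{3/2}.
\]
Since $K$ is large, $K\le C\|\Psi(t')\|^2$.
\end{proof}

\section{Proof of the main theorem}

We will deduce Theorem \ref{main} from the following a priori estimate.

\begin{thm}\label{apriori}
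For every $L\ge1$ there is $\eps=\eps(n,L)>0$ such that \eqref{H} implies
\[
\sup_{X\times[0,t]}|\Psi|^2\le\frac1{L\,s(t)}\qquad\text{for $t$ close to $T$}.
\]
\end{thm}

The main step is to show that two weighted quantities stay small for a definite time. It is essential that the constants do not depend on the parameter $\kappa$.

\begin{lemma}\label{persist}
There are constants $0<\delta_1<\delta<1/2$, depending only on $n$, with the following property. Assume \eqref{H} with $\eps\le\eps_0$. Let $t_1<t_2<T$ with $t_1$ close to $T$, and let $\tau>0$ satisfy
\begin{equation}\label{block}
t_2-t_1\le\delta_1\tau^2,\qquad \tau\le s(t_2)^{1/2},\qquad \tau|R|\le\delta_1\ \text{ on }[t_1,t_2].
\end{equation}
Let $V=\theta P$, and suppose that we are in one of the following two cases.
\begin{enumerate}
\item[(a)] $\kappa>0$, $\theta=e^{F/2}/(e^{F/2}+\kappa)$ and $P=|\nabla F|^2$. Moreover $\tau V\le\delta_1$ at time $t_1$.
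\item[(b)] $\kappa\ge1$, $\theta=1$ and $P=|\Psi|^2/\kappa$. Moreover $\tau V\le\delta_1$ on $[0,t_1]$, and $\tau|\nabla F|^2\le\delta_1$ on $[t_1,t_2]$.
\end{enumerate}
Then $\tau V\le\delta$ on $[t_1,t_2]$.
\end{lemma}

\begin{proof}
We will choose $\delta$ and then $\delta_1\le\delta/2$ at the end. Since $t_1$ is close to $T$, we may assume $\tau^{3/4}\le\delta_1$. By continuity it is enough to assume $\tau V\le\delta$ on $[t_1,t]$, for some $t\le t_2$, and to prove $\tau V\le\delta/2$ at time $t$.

In case (a), $\theta$ is a function of $F$ with
\[
\theta'=\tfrac12\theta(1-\theta),\qquad \theta''=\tfrac14\theta(1-\theta)(1-2\theta).
\]
So in both cases we have on $[t_1,t]$
\begin{equation}\label{theta}
\begin{gathered}
\theta|\nabla F|^2\le\tau^{-1},\qquad |\nabla\theta|\le\theta|\nabla F|,\\
|\Delta\theta|\le\theta(|\nabla F|^2+|f|),\qquad |\partial_t\theta|\le\theta|\Delta R| .
\end{gathered}
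\end{equation}
Steps 1 to 3 take place at time $t$.

\medskip
\noindent\emph{Step 1: the gradient of the kernels.} For $\mu=\mu_{m,r}$ with $m\in\{3,4\}$ and $r\le\tau$, we claim that
\begin{equation}\label{grad}
\int\theta^2|\nabla\log\mu|^4\mu\le Cr^{-2}.
\end{equation}
Let $\tilde\mu=\theta^2\mu$. By \eqref{theta},
\[
\frac{|\Delta\tilde\mu|}{\tilde\mu}\le\frac{|\Delta\mu|}{\mu}+C\big(|\nabla F||\nabla\log\tilde\mu|+|\nabla F|^2+|R|+\Lambda\big).
\]
We apply the second form of \eqref{s4} to $\tilde\mu$ and absorb the cross term. Together with \eqref{ker}, \eqref{r1} and \eqref{theta}, this gives
\[
\int\tilde\mu|\nabla\log\tilde\mu|^4\le C\int\Big(\frac{(\Delta\mu)^2}{\mu}+\mu\big(\theta^2|\nabla F|^4+R^2+\Lambda^2\big)\Big)\le Cr^{-2}.
\]
Since $|\nabla\log\mu|\le|\nabla\log\tilde\mu|+2|\nabla F|$, the claim follows.

\medskip
\noindent\emph{Step 2: a mean value inequality.} We claim that for every $\nu$,
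\begin{equation}\label{mean}
\int V\nu\le\int V\mu_{3,\tau}+C\big(\delta^2+\delta_1^{3/8}\big)\tau^{-1}.
\end{equation}
In view of \eqref{green}, we need an upper bound for $-\int\mu\Delta V$, where $\mu=\mu_{4,r}$ and $0<r\le\tau$.

In case (a) write $\theta=e^{A(F)}$. From \eqref{bochner} and \eqref{basic}, as in \cite{cc,shen},
\begin{align*}
\theta^{-1}\Delta V={}&|F_{ij}+A'F_iF_j|^2+|F_{i\bar j}|^2+(2A'-1)F_{i\bar j}F_{\bar i}F_j+A''|\nabla F|^4\\
&+A'f|\nabla F|^2+\hat R_{i\bar j}F_{\bar i}F_j+2\langle\nabla f,\nabla F\rangle .
\end{align*}
Here $2A'-1=-\theta$ and $A''=-\frac14\theta(1-\theta)$. The second, third and fourth terms therefore add up to at least $-\frac14\theta|\nabla F|^4$, and
\[
\Delta V\ge-\tfrac14V^2-C(|R|+\Lambda)V+2\theta\langle\nabla f,\nabla F\rangle .
\]
We integrate against $\mu$ and move the derivative off $f$. Then Cauchy--Schwarz, \eqref{r1} and \eqref{grad} give
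\begin{align*}
-\int\mu\Delta V&\le\frac{\delta^2}{4\tau^2}+C\int\mu\,(|R|+\Lambda)\big(V+|R|+\Lambda+\tau^{-1/2}\theta^{1/2}|\nabla\log\mu|\big)\\
&\le\frac{\delta^2}{4\tau^2}+C\big(\delta_1\tau^{-1}+r^{-1/4}\big)(\tau r)^{-1/2}.
\end{align*}
The integral of this over $0<r<\tau$ is at most $C(\delta^2+\delta_1)/\tau$, which proves \eqref{mean}.

In case (b) we use Calabi's third order computation in the form of \cite{pss}. By \eqref{basic} and the Bianchi identity,
\[
\nabla_p\nabla_{\bar p}\Psi=\nabla_pZ_{\bar p},\qquad Z_{\bar pij}{}^k=\hat R_{i\bar pj}{}^k-g_{i\bar p}R_j{}^k .
\]
Commuting $\nabla_p$ and $\nabla_{\bar p}$ on $\Psi$ produces only Ricci terms, so
\[
\Delta|\Psi|^2\ge|\nabla\Psi|^2+|\bar\nabla\Psi|^2+2\Ree\langle\nabla_pZ_{\bar p},\Psi\rangle-C|\Ric||\Psi|^2 .
\]
We integrate against $\mu$, move the derivative off $Z$, and absorb the resulting derivative of $\Psi$. Let $z^2=\int\mu(|\Ric|+\Lambda)^2$. Using $|\Psi|^2\le\kappa/\tau$ and \eqref{grad}, we get
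\begin{equation}\label{zz}
-\int\mu\Delta V\le C\big(\kappa^{-1}z^2+\tau^{-1}z+(\kappa\tau r)^{-1/2}z\big).
\end{equation}
We have two bounds for $z$. By \eqref{s2} with $\eta=\sqrt\mu$, together with \eqref{r1}, \eqref{grad} and $\tau|\nabla F|^2\le\delta_1$,
\[
z\le C\delta_1^{1/2}(\tau r)^{-1/2}.
\]
On the other hand $|\Psi|^2\le\kappa/\tau$ on all of $[0,t]$, so Lemma \ref{curv} gives $|\Rm|\le C\kappa/\tau$. Hence
\[
z\le C\kappa\tau^{-1}+r^{-1/4}\le C\kappa\tau^{-3/4}r^{-1/4}.
\]
The geometric mean of these bounds with weights $3/4$ and $1/4$ is
\[
z\le C\delta_1^{3/8}\kappa^{1/4}\tau^{-9/16}r^{-7/16}.
\]
We use this in the first and third terms of \eqref{zz}, and the first bound for $z$ in the second term. As $\kappa\ge1$, the integral of \eqref{zz} over $0<r<\tau$ is at most $C\delta_1^{3/8}/\tau$. This proves \eqref{mean} in case (b).

\medskip
\noindent\emph{Step 3: comparison with an eigenvalue.} Let $\beta=\delta^8$, and at each time define
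\[
\lambda=\sup\Big\{\int\big(\theta^2(P+\tau R^2)u^2-\beta|\nabla u|^2\big)\ :\ \int u^2=1\Big\}\ \ge0 .
\]
Let $\mu=\mu_{3,\tau}$. The function $u=\theta\sqrt\mu$ satisfies $\int u^2\le1$, and $\int|\nabla u|^2\le C/\tau$ by \eqref{theta} and \eqref{grad}. Therefore
\begin{equation}\label{test}
\int\theta^3V\mu\le\lambda+C\beta/\tau .
\end{equation}

In case (a) we must also control the region where $\theta$ is small. Let $b=\delta^2$, $h=e^{F/2}$ and $\theta_b=h/(h+b\kappa)$, and note that $b\theta_b\le\theta$. Where $h\le b\kappa/3$ we have $\theta_b\le1/4$ and $b\theta_b\ge3\theta/4$, so that $b\theta_b''\ge\theta/15$. Elsewhere $\theta\ge b/4$ and $|b\theta_b''|\le\theta$. Since $\Delta\theta_b=\theta_b'f+\theta_b''|\nabla F|^2$, it follows that everywhere
\[
V\le15b\,\Delta\theta_b+C|f|+Cb^{-3}\theta^3V .
\]
By \eqref{ker}, $|\int\mu\Delta\theta_b|\le1/\tau$, and by \eqref{r1}, $\int|f|\mu\le2\delta_1/\tau$. Thus
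\[
\int V\mu\le C(b+\delta_1)\tau^{-1}+Cb^{-3}\int\theta^3V\mu .
\]
This inequality is trivial in case (b). We combine it with \eqref{test} and \eqref{mean}, and let $\nu$ concentrate at a maximum point of $V$. In both cases we obtain
\begin{equation}\label{sup}
\tau\|V\|\le C\big(\delta^2+\delta_1^{3/8}+\delta^{-6}\tau\lambda\big),
\end{equation}
where $C$ still depends only on $n$.

\medskip
\noindent\emph{Step 4: the growth of the eigenvalue.} In this step only, $C$ may also depend on $\beta$. We claim that on $[t_1,t]$,
\begin{equation}\label{growth}
\frac{d\lambda}{dt}\le C\tau^{-3}.
\end{equation}
The number $\lambda$ is the top eigenvalue of $\beta\Delta+\theta^2(P+\tau R^2)$. It is simple, and hence smooth in time. Fix a time in $[t_1,t]$, and let $u>0$ be the eigenfunction with $\int u^2=1$. The potential lies between $0$ and $2/\tau$, so
\[
\lambda\le2/\tau,\qquad |\Delta u|\le Cu/\tau,\qquad \int|\nabla u|^2\le C/\tau .
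\]
Put $\eta=\theta u$. By \eqref{theta} and \eqref{r1} we have $\int|\nabla\eta|^2\le C/\tau$ and
\[
\int\big((\Delta\eta)^2+\eta^2(R^2+\Lambda^2+|\nabla F|^4+P^2)\big)\le C\tau^{-2}.
\]
Lemma \ref{static} then gives
\begin{equation}\label{eta}
\int\big(|\nabla^2\eta|^2+\eta^{-2}|\nabla\eta|^4+|\nabla\eta|^2|\nabla F|^2+\eta^2|\Ric|^2\big)\le C\tau^{-2}.
\end{equation}

To differentiate $\lambda$ we may hold $u$ fixed, so that $|\partial_t\eta|\le\eta|\Delta R|$ and
\begin{equation}\label{dlambda}
\frac{d\lambda}{dt}=\frac d{dt}\int\eta^2P+\tau\frac d{dt}\int\eta^2R^2-\beta\frac d{dt}\int|\nabla u|^2-\lambda\frac d{dt}\int u^2 .
\end{equation}
Writing $|\nabla u|^2\omega^n=n\sqrt{-1}\partial u\wedge\bar\partial u\wedge\omega^{n-1}$ and using Stokes' theorem, we have
\[
\frac d{dt}\int|\nabla u|^2=\int R\big(|\ddb u|^2-(\Delta u)^2\big),\qquad \frac d{dt}\int u^2=\int R\,\Delta(u^2).
\]
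Since $\int|\ddb u|^2=\int(\Delta u)^2$, the last two terms of \eqref{dlambda} are at most $C\tau^{-3}$.

For the second term, set $D=\|\eta\,\ddb R\|_2$ and $J=\int|\nabla\eta|^2|\nabla R|^2$. By \eqref{eta},
\[
J=-\int R\big(|\nabla\eta|^2\Delta R+\langle\nabla|\nabla\eta|^2,\nabla R\rangle\big)\le C\tau^{-2}(D+J^{1/2}),
\]
and so $J\le C(\tau^{-2}D+\tau^{-4})$. Using \eqref{evol}, \eqref{eta} and then \eqref{s1},
\begin{align*}
\frac d{dt}\int\eta^2R^2&\le-2\int\Delta(\eta^2R)\,\Delta R+C\int\eta^2|R|\,(|\Ric|+|R|)\,|\ddb R|\\
&\le-2\int\eta^2(\Delta R)^2+C(J^{1/2}+\tau^{-2})D\\
&\le-D^2+CJ+C(J^{1/2}+\tau^{-2})D\ \le\ -\tfrac12D^2+C\tau^{-4}.
\end{align*}

In the first term of \eqref{dlambda}, the variations of $\eta$, of the metric and of the volume form contribute at most $C\int\eta^2P|\ddb R|\le CD/\tau$. In case (a) the remaining contribution is
\[
2\int\eta^2\langle\nabla F,\nabla\Delta R\rangle=-2\int\Delta R\,\big(\eta^2f+2\eta\langle\nabla\eta,\nabla F\rangle\big)\le CD/\tau .
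\]
In case (b) it is $2\kappa^{-1}\Ree\int\eta^2\langle\partial_t\Psi,\Psi\rangle$. Here we integrate by parts the derivative $\nabla_i$ in \eqref{evol}. By \eqref{basic}, $|g^{i\bar l}\nabla_{\bar l}\Psi^k_{ij}|\le C(|\Ric|+\Lambda)$, so the contribution is at most
\[
C\kappa^{-1}D\Big(\|\eta(|\Ric|+\Lambda)\|_2+(\kappa/\tau)^{1/2}\|\nabla\eta\|_2\Big)\le CD/\tau .
\]
Altogether $d\lambda/dt\le-\frac\tau2D^2+CD/\tau+C\tau^{-3}$, which gives \eqref{growth}.

\medskip
We can now conclude. At time $t_1$ we have $\tau\lambda\le2\delta_1$. By \eqref{growth} and \eqref{block}, $\tau\lambda\le C_\delta\delta_1$ at time $t$, where $C_\delta$ depends only on $n$ and $\delta$. Hence \eqref{sup} becomes
\[
\tau\|V\|\le C\delta^2+C\delta_1^{3/8}+C\delta^{-6}C_\delta\delta_1 .
\]
Choose $\delta$ with $C\delta\le1/4$, and then $\delta_1$ so small that the last two terms add up to at most $\delta/4$. Then $\tau V\le\delta/2$ at time $t$, as required.
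\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
We may assume $L\ge\delta_1^{-1/2}$. For small $s_0>0$ define
\[
s_j=\delta_1^{2j}s_0,\qquad t_j=T-s_j^2,\qquad \tau_j=Ls_j .
\]
If $\eps\le\min(\eps_0,\delta_1^3/L)$ and $s_0$ is small enough, then \eqref{block} holds for every interval $[t_j,t_{j+1}]$ with $\tau=\tau_j$.

We first bound $\nabla F$. Let $\kappa_j=\delta_1^j\kappa_0$, and let $V_j$ be the quantity in case (a) of Lemma \ref{persist} with $\kappa=\kappa_j$. Choose $\kappa_0$ so large that $\tau_0V_0\le\delta_1$ at time $t_0$. If $\tau_jV_j\le\delta_1$ at time $t_j$, then the lemma gives $\tau_jV_j\le\delta$ on $[t_j,t_{j+1}]$. Since $V_{j+1}\le\delta_1^{-1}V_j$ and $\tau_{j+1}=\delta_1^2\tau_j$, we get $\tau_{j+1}V_{j+1}\le\delta_1$ at time $t_{j+1}$. By induction, $\tau_jV_j\le\delta$ on $[t_j,t_{j+1}]$ for all $j$.

Now $\kappa_j=\kappa_0(s_j/s_0)^{1/2}$, whereas $e^{F/2}\ge\frac12s_{j+1}^{1/16}$ on $[t_j,t_{j+1}]$ by Lemma \ref{res}. So for large $j$ the weight $\theta$ is at least $1/2$ on this interval. We have shown that, if $\eps\le\min(\eps_0,\delta_1^3/L)$, then
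\begin{equation}\label{gradF}
|\nabla F|^2\le\frac1{Ls}\qquad\text{for $t$ close to $T$}.
\end{equation}

Next we bound $\Psi$. Assume $\eps\le\min(\eps_0,\delta_1^6/L)$, and apply \eqref{gradF} with $\delta_1^{-3}L$ in place of $L$. After decreasing $s_0$, we have $\tau_j|\nabla F|^2\le\delta_1$ on every $[t_j,t_{j+1}]$. Choose a new $\kappa_0\ge1$ with $\tau_0|\Psi|^2\le\delta_1\kappa_0$ on $[0,t_0]$, and put $\kappa_j=\max(1,\delta_1^j\kappa_0)$.

If $\tau_j|\Psi|^2\le\delta_1\kappa_j$ on $[0,t_j]$, then case (b) of Lemma \ref{persist} gives
\begin{equation}\label{last}
\tau_j|\Psi|^2\le\delta\kappa_j\qquad\text{on }[0,t_{j+1}].
\end{equation}
As $\tau_{j+1}/\kappa_{j+1}\le\delta_1\tau_j/\kappa_j$, this implies $\tau_{j+1}|\Psi|^2\le\delta_1\kappa_{j+1}$ on $[0,t_{j+1}]$. So \eqref{last} holds for all $j$. For large $j$ we have $\kappa_j=1$, and $\tau_j\ge Ls(t)$ for $t\in[t_j,t_{j+1}]$. The theorem follows.
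\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be the constant of Lemma \ref{curv} and $c_n$ that of \eqref{leray}. Fix $L=L(n)\ge1$ with $C/L\le c_n/2$, and let $\eps_n=\eps(n,L)\le\eps_0$ be given by Theorem \ref{apriori}.

Suppose that the maximal time $T$ is finite and that $\limsup_{t\to T}s\|R\|<\eps_n$. Then \eqref{H} holds with $\eps=\eps_n$. By Theorem \ref{apriori} and Lemma \ref{curv},
\[
K(t)\le\frac{c_n}{2s}+s^{-1/2}\qquad\text{for $t$ close to $T$}.
\]
This contradicts \eqref{leray} as $s\to0$.
\end{proof}

\end{document}
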